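\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}

\title{Planar Functions from Quadratic Forms\\ and the Values of $\Tr(L(x)/x)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.} Chen and Mesnager studied planar functions of the form $\Tr(ax^{q+1})+\ell(x^2)$ on $\F_{q^n}$, with $a\ne0$, and expected that there are none for $n\ge4$. We prove this for every odd $q$. More generally, we determine all planar functions $Q(x)+\ell(x^2)$ with $n\ge4$ and $Q$ an arbitrary quadratic form over $\F_q$. Apart from those equivalent to $x^2$, they exist only for $n=4$, where they come from Dickson's semifield. The proof determines the value set of $\Tr(L(x)/x)$ for every $q$-polynomial $L$, every prime power $q$ and every $n\ge4$. In these degrees, this also completes the classification of the switchings of field multiplication begun by Hou, \"Ozbudak and Zhou.

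\section{Introduction}

Let $\F_{q^n}/\F_q$ be an extension of finite fields. For odd $q$, a function $f$ on $\F_{q^n}$ is planar if the map $x\mapsto f(x+v)-f(x)$ is bijective whenever $v\ne0$. These functions go back to the work of Dembowski and Ostrom on projective planes (\cite{do}), and the quadratic ones correspond to commutative semifields of odd order (\cite{ch}).

Chen and Mesnager (\cite{cm}) considered the functions $\Tr(ax^{q+1})+\ell(x^2)$, where $a\in\F_{q^n}^*$ and $\ell$ is a linearized polynomial. They constructed planar examples for $n=2$ and found all of them for $n=3$. For $n\ge5$ they proved non-existence under the hypothesis that $n$ is odd or $a$ is a $\frac{q+1}2$-th power. They left $n=4$ open, and suggested that $\Tr(Ax^{q-1}+Bx^{1-q})$ takes every value of $\F_q$ as soon as $n\ge4$ and $AB\ne0$, which would exclude all the remaining cases.

This is a special case of an earlier problem of Hou, \"Ozbudak and Zhou (\cite{hoz}): find all $q$-polynomials $L$ such that $\Tr(L(x)/x)$ has no root in $\F_{q^n}^*$. They showed that this amounts to finding the presemifields $xy+\xi B(x,y)$ with $B$ a bilinear form over $\F_q$, called switchings of the field multiplication. The closest known results are the following:
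\begin{itemize}
\item there are solutions other than $L(x)=a_0x$ in small degrees, including a family $a_2x^{q^2}+a_0x$ for $n=4$ and odd $q$, which leads to Dickson's semifields (\cite{hoz});
\item if $q=p$ is prime and $n>(p-1)(p^2-p+4)/2$, then every solution has the form $a_0x$, while for general $q$ the Hasse--Weil--Serre bound gives necessary conditions (\cite{hoz});
\item for $n\ge5$, the functions $x(\Tr(x)+ax)$ and $\Tr(x)^2+ax^2$ are not planar (\cite{ko,svv});
\item every element of $\F_{q^n}^*$ is a product of two elements of trace $1$ if $n\ge5$, or if $n=4$ and $q\le3$; the case $n=4$, $q>3$ was left open (\cite{svv}).
\end{itemize}
For related results in the language of linear sets, see \cite{zz}.

In this paper we solve the problem for all $n\ge4$, with no restriction on $q$ or $L$. Section \ref{values} proves that $\Tr(L(x)/x)$ is either constant or surjective, the quartic family above being the only exception (Theorem \ref{main}). This settles the questions of \cite{cm} and \cite{svv} just mentioned. In Section \ref{planar} we replace $\Tr(ax^{q+1})$ by an arbitrary quadratic form and characterize the resulting planar functions (Theorem \ref{class}). As in \cite{hoz}, the starting point is to compare coefficients in $\Tr(L(x)/x)^{q-1}=1$. We use exponents on the boundary of the Newton polytope, where the coefficients are explicit and few monomials are identified by the reduction modulo $x^{q^n-1}-1$. For $n=4$ we also use curves of genus at most one.

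We fix some notation. Let $p$ be the characteristic of $\F_q$, which may be $2$ until Section \ref{planar}, and let $\Tr$ and $\N$ be the trace and the norm of $\F_{q^n}/\F_q$. A linearized polynomial stands for an $\F_p$-linear endomorphism of $\F_{q^n}$, and a $q$-polynomial for an $\F_q$-linear one. Subscripts that range from $0$ to $n-1$ are read modulo $n$. We write $[M]P$ for the coefficient of a monomial $M$ in $P$, and $\mathbf 1(\cdot)$ for the indicator of a condition.

\section{The Values of \texorpdfstring{$\Tr(L(x)/x)$}{Tr(L(x)/x)}}\label{values}

Let $n\ge4$ and $L(x)=\sum_{k=0}^{n-1}a_kx^{q^k}$ with $a_k\in\F_{q^n}$, and put $T_L(x)=\Tr(L(x)/x)$ for $x\in\F_{q^n}^*$. Call $L$ scalar if $L(x)=a_0x$, in which case $T_L$ is constant. This section is devoted to the following result.

\begin{theorem}\label{main}
Let $q$ be a prime power, $n\ge4$, and suppose that $L$ is not scalar. If
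\begin{equation}\label{exc}
q\text{ is odd},\quad n=4,\quad a_1=a_3=0,\quad\text{and}\quad a_2^{q^2+1}\text{ is a nonzero square in }\F_q,
\end{equation}
then $T_L(\F_{q^n}^*)=\F_q\setminus\{\Tr(a_0)\}$. In all other cases $T_L(\F_{q^n}^*)=\F_q$.
\end{theorem}

By changing $a_0$ one can add any constant of $\F_q$ to $T_L$, so it suffices to find the $L$ for which $T_L$ has no root. Assume that $L$ has this property. Then so does its adjoint $L^*(x)=\sum_ka_{n-k}^{q^k}x^{q^k}$, because $T_{L^*}(x)=T_L(x^{-1})$.

With indeterminates $X_0,\dots,X_{n-1}$, put
\[a_{ij}=a_{j-i}^{q^i},\qquad L_i=\sum_ja_{ij}X_j,\qquad F=\sum_i\frac{L_i}{X_i},\]
so that $T_L(x)=F(x,x^q,\dots,x^{q^{n-1}})$. Let $\eps_0,\dots,\eps_{n-1}$ be the standard basis of $\mathbb Z^n$. For $e\in\mathbb Z^n$ write $e_i^\pm=\max\{\pm e_i,0\}$, $\|e\|=\sum_i|e_i|$ and $X^e=\prod_iX_i^{e_i}$. Then
\[F^{q-1}=\sum_{e\in E}C(e)X^e,\qquad E=\Big\{e\in\mathbb Z^n:\sum_ie_i=0,\ \|e\|\le2(q-1)\Big\}.\]
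Call $e'\in E$ a partner of $e\in E$ if $e'\ne e$ and $\sum_ie'_iq^i\equiv\sum_ie_iq^i\pmod{q^n-1}$. We first find the partners of a vector of maximal norm.

\begin{lemma}\label{partner}
Let $e\in E$ with $\|e\|=2(q-1)$. For $k\ne l$ define
\begin{gather*}
e^{(k,l)}=e-q\eps_k+q\eps_l+\eps_{k+1}-\eps_{l+1},\\
u(k,l)=e_k^++\mathbf 1(l+1\ne k\text{ and }e_{l+1}>0),\qquad
v(k,l)=e_l^-+\mathbf 1(k+1\ne l\text{ and }e_{k+1}<0).
\end{gather*}
The partners of $e$ are exactly the vectors $e^{(k,l)}$ with $u(k,l)+v(k,l)>q$, and
\[C(e)+\sum_{e'\text{ partner of }e}C(e')=0.\]
\end{lemma}
\begin{proof}
The kernel of the map $\mathbb Z^n\to\mathbb Z/(q^n-1)$, $\eps_i\mapsto q^i$, is generated by the vectors $q\eps_i-\eps_{i+1}$. Thus a partner $e'$ satisfies $e_i-e_i'=qz_i-z_{i-1}$ for some nonzero $z\in\mathbb Z^n$, and summing over $i$ gives $\sum_iz_i=0$. We have $|qz_i-z_{i-1}|\ge q|z_i|-|z_{i-1}|$, strictly so for an index with $z_{i-1}>0\ge z_i$, and such an index exists. Hence
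\[(q-1)\|z\|<\|e-e'\|\le4(q-1).\]
As $\|z\|$ is even, $z=\eps_k-\eps_l$ for some $k\ne l$; that is, $e'=e^{(k,l)}$.

Since $|e_i|\le q-1$ for all $i$, the vector $\hat e=e-q\eps_k+q\eps_l$ has $\hat e_k<0<\hat e_l$ and norm $\|e\|+2(q-e_k^+-e_l^-)$. Adding $\eps_{k+1}$ lowers the norm by one if $\hat e_{k+1}<0$ and raises it by one otherwise. Subtracting $\eps_{l+1}$ lowers it by one if $\hat e_{l+1}>0$ and raises it by one otherwise. Therefore
\[\|e^{(k,l)}\|=\|e\|+2\big(q+1-u(k,l)-v(k,l)\big),\]
which gives the first statement. The $k$-th coordinate of $e^{(k,l)}$ is negative, so $0$ is not a partner of $e$. The second statement now follows from $T_L(x)^{q-1}=1$ and the linear independence of the functions $x^j$, $0\le j<q^n-1$, on $\F_{q^n}^*$.
\end{proof}

The coefficients in this lemma are easy to compute. Every term in the multinomial expansion of $F^{q-1}$ is a quotient of two monomials of degree $q-1$, and its exponent has norm $2(q-1)$ only if no cancellation takes place. Also $\binom{q-1}j\equiv(-1)^j\pmod p$ for $0\le j\le q-1$. So if $\|e\|=2(q-1)$ and $e$ has no negative coordinate outside two positions $i\ne i'$, then
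\begin{equation}\label{coef}
C(e)=\pm[X^{e^+}]\,L_i^{e_i^-}L_{i'}^{e_{i'}^-}.
\end{equation}

\subsection{Extensions of Even Characteristic}

\begin{proposition}\label{even}
Let $q$ be even and $n\ge4$. If $T_L$ has no root, then $L$ is scalar.
\end{proposition}
\begin{proof}
For $q=2$ take $e=\eps_s-\eps_0$ with $s\ne0$. Then $u(k,l)\le1$ and $v(k,l)\le1$ for all $k\ne l$, so $a_s=C(e)=0$.

Let $q=2d\ge4$. For distinct $0,s,t,s+t$ consider
\[e=d(\eps_s-\eps_0)+(d-1)(\eps_{s+t}-\eps_t).\]
Since $L_0^d=\sum_ja_j^dX_j^d$, formula \eqref{coef} gives $C(e)=a_s^{d+(d-1)q^t}$. Moreover, $u(k,l)\le d$ unless $(k,l)=(s,s+t-1)$, and $v(k,l)\le d$ unless $(k,l)=(t-1,0)$. If $t=1$, both exceptional pairs have $k=l$, so $e$ has no partner. This shows that $a_s=0$ for $2\le s\le n-2$.

Next take $s=1$ and $t=2$. Here $u(1,2)+v(1,2)=(d+1)+(d-1)=q$, so the only possible partner is
\[e'=e^{(1,0)}=d\eps_0-(d+1)\eps_1-(d-2)\eps_2+(d-1)\eps_3.\]
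By \eqref{coef}, $C(e')=[X_0^dX_3^{d-1}]L_1^{d+1}L_2^{d-2}$. As $a_{13}=a_2^q=0$, the factor $L_1^{d+1}$ becomes a multiple of $X_0^{d+1}$ when all variables other than $X_0,X_3$ are set to zero. Hence $C(e')=0$, so $C(e)=0$ and $a_1=0$. The same argument for $L^*$ gives $a_{n-1}=0$.
\end{proof}

\subsection{Extensions of Odd Characteristic and Higher Degree}

Now let $q$ be odd, still with $n\ge4$. Put $h=\frac{q-1}2$, $\rho=\frac{p-1}2$ and
\[H(y,z)=\sum_{j=0}^\rho\binom\rho j^2y^jz^{\rho-j}.\]
From $H(y,0)=H(0,y)=y^\rho$ and $H(y,y)=\binom{p-1}\rho y^\rho=\pm y^\rho$ we see that
\begin{equation}\label{H}
H(y,z)=0\quad\Longrightarrow\quad y=z=0\ \text{ or }\ yz(y-z)\ne0.
\end{equation}
For linear forms $\lambda=\alpha X+\beta Y$ and $\mu=\gamma X+\delta Y$ we have $[X^\rho Y^\rho](\lambda\mu)^\rho=H(\alpha\delta,\beta\gamma)$. The form $(\lambda\mu)^h$ is the product of the powers $(\lambda\mu)^{\rho p^i}$ with $1\le p^i<q$, and $(\lambda\mu)^\rho$ has degree $p-1$. By the uniqueness of expansions in base $p$, it follows that $[X^hY^h](\lambda\mu)^h=H(\alpha\delta,\beta\gamma)^{\frac{q-1}{p-1}}$.

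Consequently, for distinct $i,i',j,j'$ and $e=h(\eps_j+\eps_{j'}-\eps_i-\eps_{i'})$,
\[C(e)=\pm H(a_{ij}a_{i'j'},a_{ij'}a_{i'j})^{\frac{q-1}{p-1}}.\]
For this vector, $u(k,l)+v(k,l)>q$ forces $u(k,l)=v(k,l)=h+1$, which means
\[\{l,k+1\}=\{i,i'\}\quad\text{and}\quad\{k,l+1\}=\{j,j'\}.\]
Take $(i,i',j,j')=(0,2,1,3)$. The first equality leaves $(k,l)=(1,0)$ or $(n-1,2)$, and neither pair satisfies the second. Thus
\begin{equation}\label{rel1}
H\big(a_1^{q^2+1},a_3a_{n-1}^{q^2}\big)=0\qquad(n\ge4).
\end{equation}
Take $(i,i',j,j')=(0,1,s,s+1)$ with $2\le s\le n-2$. The first equality leaves only $(k,l)=(n-1,1)$, and the second then requires $n=4$. Thus
\begin{equation}\label{rel2}
H\big(a_s^{q+1},a_{s+1}a_{s-1}^q\big)=0\qquad(n\ge5,\ 2\le s\le n-2).
\end{equation}

One more relation is needed. Put $d=q/p$, assume that $n\ge5$ or $d=1$, and let
\[e=-(\rho+1)d\,\eps_0-(\rho d-1)\eps_1+\rho d(\eps_2+\eps_3)+(d-1)\eps_4.\]
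This vector lies in $E$, has norm $2(q-1)$, and satisfies $e_k^+\le\rho d$ for all $k$. If $l=0$, both indicators in Lemma \ref{partner} vanish and $u+v\le\rho d+(\rho+1)d=q$. If $l\ne0$, then $u+v\le(\rho d+1)+\rho d\le q$. So $e$ has no partner, and $C(e)=0$. In \eqref{coef}, write the product as $(L_0^{\rho+1}L_1^{\rho-1})^dL_1^{d-1}$. All exponents in the first factor are multiples of $d$, and all exponents in the second are less than $d$. Since $a_{14}=a_3^q$, we obtain
\begin{equation}\label{rel3}
[X^\rho Y^\rho]\,(a_2X+a_3Y)^{\rho+1}(a_1^qX+a_2^qY)^{\rho-1}=0,
\end{equation}
provided that $a_3\ne0$ and that either $n\ge5$ or $q=p$.

The polynomial $H(y,1)$ is, up to sign, the Hasse invariant of the Legendre elliptic curve. The next lemma is a variant of Igusa's theorem that its roots are simple (\cite{igusa}), and is likewise proved with a differential equation.

\begin{lemma}\label{igusa}
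Let $\lambda=\alpha X+\beta Y$ and $\mu=\gamma X+\delta Y$ over $\F_{q^n}$, with $\alpha\beta\gamma\delta\ne0$ and $\alpha\delta\ne\beta\gamma$. Then $[X^\rho Y^\rho]\lambda^\rho\mu^\rho$ and $[X^\rho Y^\rho]\lambda^{\rho+1}\mu^{\rho-1}$ are not both zero.
\end{lemma}
\begin{proof}
Set $Y=1$ and $G=\lambda^\rho\mu^{\rho-1}=\sum_jg_jX^j$, a polynomial of degree $p-2$. If both coefficients vanish, then $\gamma g_{\rho-1}+\delta g_\rho=\alpha g_{\rho-1}+\beta g_\rho=0$, so $g_{\rho-1}=g_\rho=0$. The coefficient of $X^j$ in
\[\lambda\mu G'=\big(\rho\alpha\mu+(\rho-1)\gamma\lambda\big)G\]
expresses $(j+1)\beta\delta g_{j+1}$ as a linear combination of $g_j$ and $g_{j-1}$. By induction, $g_j=0$ for $\rho-1\le j\le p-1$. This contradicts $g_{p-2}\ne0$.
\end{proof}

\begin{proposition}\label{odd}
Let $q$ be odd and $n\ge5$. If $T_L$ has no root, then $L$ is scalar.
\end{proposition}
\begin{proof}
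Suppose that $a_s\ne0$ for some $s$ with $2\le s\le n-2$. By \eqref{H} and \eqref{rel2}, also $a_{s-1}a_{s+1}\ne0$, and repeating this shows that $a_1,\dots,a_{n-1}$ are all nonzero. For $s=2$ the same two relations give $a_2^{q+1}\ne a_3a_1^q$. Then \eqref{rel2} and \eqref{rel3} contradict Lemma \ref{igusa} for $\lambda=a_2X+a_3Y$ and $\mu=a_1^qX+a_2^qY$.

Hence $a_2=\dots=a_{n-2}=0$. In particular $a_3=0$, so \eqref{rel1} yields $a_1=0$. Applying this to $L^*$ gives $a_{n-1}=0$.
\end{proof}

\subsection{Quartic Extensions of Odd Characteristic}

Let $n=4$ and $q$ be odd. Relation \eqref{rel2} is no longer available. Instead, we split the elements of norm $1$ into cosets of the group $S=\{s\in\F_{q^4}:s^{q^2+1}=1\}$ and look for a root on each coset.

\begin{lemma}\label{fibre}
Let $r\in\F_q$ and $b,c\in\F_{q^4}$, and write $b_i=b^{q^i}$ and $c_i=c^{q^i}$. If $r+\Tr(bs+cs^{q+1})\ne0$ for all $s\in S$, then
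\[D(s)=(b_0s^2+rs+b_2)^2-4(c_0s^2+b_1s+c_1)(c_3s^2+b_3s+c_2)\]
is a square in $\overline{\F_q}[s]$. If in addition $c=0$ and $b\ne0$, then $r=0$ and $b^{q^2+1}\in\F_q$.
\end{lemma}
\begin{proof}
Put
\[G(s,t)=(c_0s^2+b_1s+c_1)t^2+(b_0s^2+rs+b_2)t+(c_3s^2+b_3s+c_2).\]
For $s\in S$ we have $G(s,s^q)=s^{q+1}(r+\Tr(bs+cs^{q+1}))\ne0$. So $G$, regarded as a form of bidegree $(2,2)$, defines a curve $\mathcal C$ in $\mathbb P^1\times\mathbb P^1$. The map $\Phi(s,t)=(t^{-q},s^q)$ is the Frobenius map of a twist of $\mathbb P^1\times\mathbb P^1$ over $\F_q$ (an elliptic quadric), and its fixed points are the points $(s,s^q)$ with $s\in S$. Since $t^{2q}G(t^{-q},s^q)=G(s,t)^q$, the curve $\mathcal C$ is stable under $\Phi$. It contains no fixed point of $\Phi$.

Every absolutely irreducible component of $\mathcal C$ has arithmetic genus at most $1$. If one were stable under $\Phi$, its normalization would have at least $q+1-2\sqrt q>0$ rational points by the Hasse--Weil bound (\cite[Theorem 5.2.3]{sti}), which is impossible. This excludes a component of bidegree $(2,2)$. As $\Phi$ interchanges the two degrees, it also excludes $(2,1)$ and $(1,2)$, which would have to occur together. Hence $G=(\lambda_1t+\mu_1)(\lambda_2t+\mu_2)$ with $\lambda_i,\mu_i\in\overline{\F_q}[s]$, and $D=(\lambda_1\mu_2-\lambda_2\mu_1)^2$.

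Now let $c=0$ and $b\ne0$. Put $P=b_0s^2+rs+b_2$ and write $D=R^2$, where $R$ is a quadratic with leading coefficient $b_0$. Then $(P+R)(P-R)=4b_1b_3s^2$, so $P+R=2b_0s^2$ and $P-R=2rs+2b_2$. It follows that $r=0$ and $b_0b_2=b_1b_3$, and the latter says that $b^{q^2+1}\in\F_q$.
\end{proof}

\begin{proposition}\label{quartic}
Let $q$ be odd, $n=4$, and let $L$ be any non-scalar $q$-polynomial. Then $T_L$ has no root if and only if \eqref{exc} holds and $\Tr(a_0)=0$.
\end{proposition}
\begin{proof}
Suppose that $T_L$ has no root, and put $r=\Tr(a_0)$, $A=a_1^{q^2+1}$ and $B=a_3^{q^2+1}$. We first show that $a_1=a_3=0$. Assume the contrary. By \eqref{rel1} we have $H(A,B)=0$, so \eqref{H} gives
\[AB(A-B)\ne0.\]

With $y=x^{q-1}$, which runs over the elements of norm $1$,
\[T_L(x)=r+\Tr\big(a_1y+a_2y^{q+1}+a_3^{q^3}y^{-q^2}\big).\]
Fix such an element $y$ and let $w=y^{q^2+1}$. Replacing $y$ by $ys$ with $s\in S$, we see that Lemma \ref{fibre} applies to $b=y(a_1+a_3^{q^3}w^{-1})$ and $c=a_2y^{q+1}$. As $y$ varies, $w$ takes all the $q+1$ values with $w^{q+1}=1$. The conjugates of $b$ and $c$ are
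\begin{align*}
b_0&=y(a_1+a_3^{q^3}w^{-1}),&c_0&=a_2y^{q+1},\\
b_1&=y^q(a_1^q+a_3w),&c_1&=a_2^qwy^{q-1},\\
b_2&=y^{-1}(a_1^{q^2}w+a_3^q),&c_2&=a_2^{q^2}y^{-q-1},\\
b_3&=y^{-q}(a_1^{q^3}w^{-1}+a_3^{q^2}),&c_3&=a_2^{q^3}w^{-1}y^{1-q}.
\end{align*}
If $a_2=0$, the lemma gives $b_0b_2-b_1b_3=0$ for every $y$. But this expression is a Laurent polynomial in $w$ with exponents in $[-1,1]$ and leading coefficient $A-B$, so it has at most two roots. Thus $a_2\ne0$.

Write $D(s)=\sum_jD_js^j$, so that
\begin{gather*}
D_4=b_0^2-4c_0c_3,\qquad D_3=2rb_0-4(c_0b_3+c_3b_1),\\
D_2=r^2+2b_0b_2-4(b_1b_3+c_0c_2+c_1c_3),\\
D_1=2rb_2-4(c_2b_1+c_1b_3),\qquad D_0=b_2^2-4c_1c_2.
\end{gather*}
Since $D$ has the form $(\alpha s^2+\beta s+\gamma)^2$, direct substitution shows that
\[16D_4^2D_0+2D_4D_3D_1-4D_4D_2^2+D_3^2D_2=0.\]
By the list of conjugates, $D_j=y^{j-2}\Delta_j(w)$, where $\Delta_4,\Delta_3,\Delta_2,\Delta_1,\Delta_0$ are Laurent polynomials independent of $y$, with exponents in
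\[[-2,0],\quad[-1,0],\quad[-1,1],\quad[0,1],\quad[0,2],\]
respectively. Moreover $[w^0]\Delta_4=a_1^2$, $[w]\Delta_2=2A-4B$ and $[w^2]\Delta_0=a_1^{2q^2}$. Hence
\[16\Delta_4^2\Delta_0+2\Delta_4\Delta_3\Delta_1-4\Delta_4\Delta_2^2+\Delta_3^2\Delta_2\]
has $q+1$ nonzero roots, its exponents lie in $[-4,2]$, and its coefficient of $w^2$ is
\[16a_1^2A^2-4a_1^2(2A-4B)^2=64a_1^2B(A-B)\ne0.\]
This forces $q+1\le6$.

So $q=3$ or $q=5$, and \eqref{rel3} applies. For $q=3$ it reads $2a_2a_3=0$, which is false. For $q=5$ it reads $3a_2a_3(a_2^{q+1}+a_3a_1^q)=0$. Raising $a_2^{q+1}=-a_3a_1^q$ to the power $q^2+1$ gives $\N(a_2)=BA^q=\N(a_1)B/A$, and so $A/B\in\F_5$. However, $H(z,1)=z^2+4z+1$ has no root in $\F_5$. This contradiction proves that $a_1=a_3=0$.

Now $a_2\ne0$ and $T_L(x)=r+\Tr(a_2s)$, where $s=x^{q^2-1}$ runs over $S$. By Lemma \ref{fibre}, $r=0$ and $\nu=a_2^{q^2+1}$ lies in $\F_q^*$. It remains to show that, when $a_1=a_3=r=0$ and $\nu\in\F_q^*$, the function $T_L$ has a root exactly when $\nu$ is a non-square in $\F_q$. The element $z=a_2s$ runs over all solutions of $z^{q^2+1}=\nu$, and $\nu^q=\nu$ gives
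\[z^q\Tr(z)=(z+z^q)^{q+1}.\]
Thus $\Tr(z)=0$ if and only if $z^q=-z$. The nonzero solutions of $z^q=-z$ are the square roots of the non-squares of $\F_q$, and they satisfy $z^{q^2+1}=z^2$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau\in\F_q$ and choose $a\in\F_{q^n}$ with $\Tr(a)=\tau$. Then $T_L$ omits $\tau$ if and only if the function attached to $L(x)-ax$ has no root. By Propositions \ref{even}, \ref{odd} and \ref{quartic}, this happens exactly when \eqref{exc} holds and $\tau=\Tr(a_0)$.
\end{proof}

The three questions from the introduction can now be answered.

\begin{corollary}
Let $q$ be a prime power and $n\ge4$.
\begin{enumerate}
\item If $A,B\in\F_{q^n}$ are not both zero, then $\Tr(Ax^{q-1}+Bx^{1-q})$ takes every value of $\F_q$ on $\F_{q^n}^*$.
\item Every element of $\F_{q^n}^*$ is a product of two elements of trace $1$.
\item For $\xi\in\F_{q^n}^*$, the multiplication $x*y=xy+\xi\Tr(L(x)y)$ has no zero divisors if and only if either $L$ is scalar and $\Tr(\xi a_0)\ne-1$, or $\xi L$ satisfies \eqref{exc} and $\Tr(\xi a_0)=-1$.
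\end{enumerate}
\end{corollary}
\begin{proof}
For the first statement take $L(x)=Ax^q+(Bx)^{q^{n-1}}$. For the second, let $z\ne0$ and $L(x)=z\Tr(x)$. Then $T_L(x)=\Tr(x)\Tr(z/x)$ equals $1$ for some $x$, and after scaling $x$ by an element of $\F_q^*$ both factors equal $1$. For the third, $x*y=0$ with $xy\ne0$ requires $y=\lambda\xi/x$ for some $\lambda\in\F_q^*$, and for such $y$ we have $x*y=\lambda\xi(1+T_{\xi L}(x))$.
\end{proof}

\section{Characterization of the Planar Functions}\label{planar}

From now on $q$ is odd. Every quadratic form on $\F_{q^n}$ over $\F_q$ can be written as
\[\sum_{0\le k\le n/2}\Tr(\alpha_kx^{q^k+1})\]
with $\alpha_k\in\F_{q^n}$, and with $\alpha_{n/2}\in\F_{q^{n/2}}$ if $n$ is even. When $\ell(x^2)$ is added, the term $\Tr(\alpha_0x^2)$ can be absorbed in the linearized polynomial $\ell$. So it is enough to study
\begin{equation}\label{f}
f(x)=\sum_{1\le k\le n/2}\Tr(\alpha_kx^{q^k+1})+\ell(x^2),
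\end{equation}
with the same convention on $\alpha_{n/2}$. Two functions are called equivalent here if they differ by composition with additive bijections on both sides. If all $\alpha_k$ vanish, then $f$ is planar exactly when $\ell$ is bijective, and it is then equivalent to $x^2$. The other functions are characterized as follows.

\begin{theorem}\label{class}
Let $n\ge4$, and let $f$ be given by \eqref{f} with the $\alpha_k$ not all zero. Then $f$ is planar on $\F_{q^n}$ if and only if
\begin{itemize}
\item $n=4$ and $\alpha_1=0$,
\item the kernel of $\ell$ is $\beta\F_q$ for some $\beta\in\F_{q^4}$ with $(\alpha_2\beta)^{q^2+1}=1$, and
\item $\ell(\F_{q^4})\cap\F_q=\{0\}$.
\end{itemize}
In this case $f$ is equivalent to the squaring map
\[(y,z)\mapsto(y^2+\omega z^{2q},\,2yz)\]
of Dickson's semifield \cite{dickson} on $\F_{q^2}\times\F_{q^2}$, where $\omega$ is any non-square of $\F_{q^2}$.
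\end{theorem}
\begin{proof}
Put $L(x)=\sum_{1\le k\le n/2}\big(\alpha_kx^{q^k}+(\alpha_kx)^{q^{n-k}}\big)$. This $q$-polynomial is nonzero and has no term of degree one, and
\[f(x+v)-f(x)-f(v)=\Tr(xL(v))+2\ell(xv).\]
Following \cite{cm}, substitute $u=xv$. Then $f$ is planar if and only if $T_{uL}(v)+2\ell(u)\ne0$ for all $u,v\in\F_{q^n}^*$. This is automatic unless $u$ belongs to $U=\{u:\ell(u)\in\F_q\}$. Being the kernel of an additive map $\F_{q^n}\to\F_{q^n}/\F_q$, the group $U$ has at least $q$ elements. By Theorem \ref{main}, $f$ is planar if and only if $n=4$, $\alpha_1=0$, and for every nonzero $u\in U$,
\begin{equation}\label{U}
\ell(u)=0\quad\text{and}\quad(\alpha_2u)^{q^2+1}\text{ is a nonzero square in }\F_q.
\end{equation}
The listed conditions give $U=\beta\F_q$ and imply \eqref{U}.

Conversely, assume \eqref{U}. Then $U$ is the kernel of $\ell$, and $\ell(\F_{q^4})\cap\F_q=\{0\}$. Fix a nonzero $u_0\in U$ and let $z\in u_0^{-1}U$. Both $z^{q^2+1}$ and $(z+1)^{q^2+1}$ lie in $\F_q$, and hence so does $z+z^{q^2}$. Thus $z$ is a root of a quadratic polynomial over $\F_q$, so that $z\in\F_{q^2}$ and $2z=z+z^{q^2}\in\F_q$. As $|U|\ge q$, we get $U=u_0\F_q$, and a suitable $\beta\in u_0\F_q^*$ has $(\alpha_2\beta)^{q^2+1}=1$.

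It remains to prove the equivalence. The substitution $x\mapsto cx$ changes $(\alpha_2,\beta)$ into $(\alpha_2c^{q^2+1},\beta c^{-2})$. By Hilbert's Theorem 90 we may therefore assume that $\alpha_2\beta=1$, so that $\beta\in\F_{q^2}$. A second substitution with $c^2=\beta$ makes $\beta=1$ and $\alpha_2=\pm1$. Now $\ell$ has kernel $\F_q$ and $\F_{q^4}=\F_q\oplus\ell(\F_{q^4})$, so $f$ is equivalent to
\[x\mapsto\big(\Tr(x^{q^2+1}),\ x^2\bmod\F_q\big)\in\F_q\times(\F_{q^4}/\F_q).\]
The element $-\omega^q$ is a non-square of $\F_{q^2}$. Let $\theta^2=-\omega^q$, write $x=y+\theta z$ with $y,z\in\F_{q^2}$, and put $g=y^2+\omega z^{2q}$. Then
\[\Tr(x^{q^2+1})=\Tr(y^2+\omega^qz^2)=2(g+g^q)\]
and
\[x^2=y^2-\omega^qz^2+2yz\theta\equiv g+2yz\theta\pmod{\F_q}.\]
Since $g\mapsto(g+g^q,\,g\bmod\F_q)$ is an additive bijection from $\F_{q^2}$ to $\F_q\times(\F_{q^2}/\F_q)$, the function $f$ is equivalent to $(y,z)\mapsto(g,2yz)$.
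\end{proof}

\begin{example}
On $\F_{q^4}$, the polynomial $\ell(x)=x^q-x$ has kernel $\F_q$. Its image consists of the elements of trace zero, and meets $\F_q$ only in $0$. Thus $\Tr(x^{q^2+1})+x^{2q}-x^2$ is planar on $\F_{q^4}$ for every odd $q$.
\end{example}

Taking $\alpha_1=a$ and all other $\alpha_k$ zero, we obtain the non-existence result of \cite{cm} in the full expected range and without its hypothesis on $a$.

\begin{corollary}
Let $q$ be odd and $n\ge4$. For every $a\in\F_{q^n}^*$ and every linearized polynomial $\ell$, the function $\Tr(ax^{q+1})+\ell(x^2)$ is not planar on $\F_{q^n}$.
\end{corollary}

Together with the known cubic case, this gives a complete list for $n\ge3$.

\begin{corollary}
Let $q$ be odd, $n\ge3$, $Q$ a quadratic form on $\F_{q^n}$ over $\F_q$, and $\ell$ a linearized polynomial. If $Q(x)+\ell(x^2)$ is planar, then it is equivalent to $x^2$, or to $x^{q+1}$ with $n=3$, or to Dickson's function of Theorem \ref{class} with $n=4$.
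\end{corollary}
\begin{proof}
Only $f(x)=\Tr(ax^{q+1})+\ell(x^2)$ with $n=3$ and $a\ne0$ is left. By \cite[Section 2.2]{cm}, it is planar if and only if $\ell$ permutes $\F_{q^3}$ and $\ell(a^{2q}w)=\N(a)w$ for all $w\in\F_q$. In that case
\[f(a^qx)=\ell\big(a^{2q}(\Tr(x^{q+1})+x^2)\big)=\ell\big(a^{2q}(x+x^{q^2})^{q+1}\big),\]
and $x+x^{q^2}$ permutes $\F_{q^3}$.
\end{proof}

We close with the one degree that is not settled here. For $n=2$, the product $x*y=f(x+y)-f(x)-f(y)$ attached to $f(x)=x^{q+1}+\ell(x^2)$ satisfies $(\lambda x)*y=x*(\lambda y)$ for $\lambda\in\F_q$. A planar function of this form therefore gives a commutative semifield of dimension at most two over its middle nucleus. The classification of such semifields is a separate problem (see \cite{lr}), to which our argument, using four distinct indices modulo $n$, does not apply.

\end{document}
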